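\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb, amsthm, hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Conjecture}[Theorem]{Conjecture}

\newcommand{\rca}{\mathsf{RCA}_0}
\newcommand{\wkl}{\mathsf{WKL}_0}
\newcommand{\stet}{\mathsf{sTET}_{[0,1]}}
\DeclareMathOperator{\dom}{dom}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\res}{{\upharpoonright}}

\title[The strong Tietze extension theorem and weak K\"onig's lemma]{A short reversal of the strong Tietze extension theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Shafer's theorem that, over $\rca$, the strong Tietze extension theorem for closed and separably closed subsets of $[0,1]$ implies $\wkl$. From an infinite binary tree that is assumed to have no path, we explicitly define a Lipschitz function on a set of rationals, and we read a path off any extension with a modulus of uniform continuity. The reversal uses only the definitions.
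\end{abstract}

\maketitle

\section{Introduction}

The \emph{strong Tietze extension theorem} says that a real-valued function with a modulus of uniform continuity on a closed subset of a compact metric space extends to a function with such a modulus on the whole space. In reverse mathematics, its strength depends on how the closed set is presented. A set is \emph{closed} if we can list open balls that exhaust its complement, and it is \emph{separably closed} if it is the closure of a sequence of points. Giusto and Simpson showed that the version for separably closed sets is equivalent to $\wkl$ over $\rca$~\cite[Theorem~6.14]{GS}, and they conjectured the same for closed sets and for sets presented in both ways.

\begin{Conjecture}[{\cite[Conjecture~6.15]{GS}}]\label{conj}
Over $\rca$, statements (1)--(5) are equivalent.
\begin{itemize}
\item[(1)] $\wkl$.
\item[(2)] If $C$ is a closed set in a compact complete separable metric space $X$, then every continuous $f \colon C \to \Rb$ with a modulus of uniform continuity has a continuous extension $F \colon X \to \Rb$ with a modulus of uniform continuity.
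\item[(3)] Statement (2) for sets $C$ that are both closed and separably closed.
\item[(4)] Statement (2) for $X = [0,1]$.
\item[(5)] Statement (3) for $X = [0,1]$.
\end{itemize}
\end{Conjecture}

The conjecture became Question~16 of Montalb\'an's list~\cite{Montalban} and was proved by Shafer~\cite{Shafer}. As he does, we write $\stet$ for statement~(5). The difficulty lies in the reversal $\rca + \stet \vdash \wkl$, and the purpose of this note is to simplify its proof.

Shafer's proof, the only earlier one that we know, relies on two characterizations of $\wkl$: the Heine--Borel theorem and $\Sigma^0_1$ separation. Its main technical step is a stage-by-stage construction of a doubly indexed family of intervals, together with a code for a closed set built from them and an open cover of each~\cite[Lemma~3.2]{Shafer}. We need neither the characterizations nor the construction. Given an infinite binary tree $T$ with no path, we instead consider the ternary strings
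\[
\rho 2 \sigma 2 \tau \qquad (\rho, \sigma, \tau \in T),
\]
read as rational numbers. These strings again lie on a tree with no path, and this alone makes every non-empty set of them both closed and separably closed. The function to be extended is then given by a formula.

Several ideas are borrowed. Exploiting the failure of compactness to obtain a closed domain is due to Giusto and Simpson~\cite[Lemma~6.16]{GS}. Arguing by contradiction from $\neg\wkl$, recording each bit at every scale, and reading it at the scale dictated by the extension's modulus are due to Shafer. Concatenation of trees is a familiar operation in the study of $\Pi^0_1$ classes (see~\cite{CKWW, HK}). Our placement of strings in $[0,1]$ and our rule for choosing between the children of a node are standard devices, as in the proofs of~\cite[Theorem~IV.1.2 and Lemma~IV.4.4]{Simpson}.

\section{Background}

We recall only what the reversal needs. See~\cite{Simpson} for a full account, including the coding of real numbers and of general metric spaces.

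\subsection{$\rca$ and $\wkl$}

The system $\rca$ consists of the basic axioms of arithmetic, $\Sigma^0_1$ induction, and $\Delta^0_1$ comprehension. It allows functions to be defined by primitive recursion and by searches that always terminate. A \emph{tree} is a set of finite strings closed under initial segments, and a \emph{path} through a tree is an infinite sequence whose finite initial segments all belong to it. The system $\wkl$ adds to $\rca$ the axiom that every infinite tree $T \subseteq 2^{<\Nb}$ has a path. Note that such a tree contains strings of every length.

We write $|\alpha|$ for the length of a string $\alpha$, $\alpha \res n$ for its initial segment of length $n$, and $\alpha\beta$ for concatenation. Every string counts as an extension of itself. Two strings are \emph{incomparable} if neither extends the other.

\subsection{Closed sets and continuous functions in $\rca$}

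Below, $a$ ranges over $\Qb \cap [0,1]$, $b$ over $\Qb$, and $q, r, s$ over the positive rationals, and likewise for primed letters.

\begin{Definition}[$\rca$; {see~\cite[Section~II.5]{Simpson} and~\cite[Definition~4.1]{GS}}]
A set $U$ of triples $\la n, a, r \ra$ codes the \emph{closed set} of all $x \in [0,1]$ such that $|x - a| \geq r$ for every $\la n, a, r \ra \in U$. A sequence $\la x_n : n \in \Nb \ra$ in $[0,1]$ codes the \emph{separably closed set} of all $x$ such that $\forall q \exists n (|x - x_n| < q)$. A set is \emph{closed and separably closed} if it has a code of each kind and the two codes have the same members.
\end{Definition}

\begin{Definition}[$\rca$; {see~\cite[Definitions~II.6.1 and~IV.2.1]{Simpson}}]\label{def-cont}
A \emph{continuous partial function} $f$ from $[0,1]$ to $\Rb$ is coded by (an enumeration of) a $\Sigma^0_1$ relation $\Phi$ such that, whenever $\la a, r \ra \Phi \la b, s \ra$,
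\begin{itemize}
\item[(i)] $\la a, r \ra \Phi \la b', s' \ra$ implies $|b - b'| \leq s + s'$;
\item[(ii)] $|a - a'| + r' < r$ implies $\la a', r' \ra \Phi \la b, s \ra$;
\item[(iii)] $|b - b'| + s < s'$ implies $\la a, r \ra \Phi \la b', s' \ra$.
\end{itemize}
A point $x$ is in $\dom f$ if there are instances $\la a, r \ra \Phi \la b, s \ra$ with $|x - a| < r$ and with $s$ arbitrarily small. In that case $f(x)$ is the real satisfying $|f(x) - b| \leq s$ for all instances with $|x - a| < r$. A \emph{modulus of uniform continuity} for $f$ is a function $H \colon \Nb \to \Nb$ such that $|x - y| < 2^{-H(k)}$ implies $|f(x) - f(y)| < 2^{-k}$ for all $k$ and all $x, y \in \dom f$.
\end{Definition}

\section{From the strong Tietze extension theorem to weak K\"onig's lemma}

To find a path through an infinite binary tree $T$, it is enough to know a safe child of each node $\rho$. If one child dies out at a level that the other still reaches, then we must choose the latter. Otherwise either will do. We would like to record this bit as a value of a function $f$ and recover it from an extension $F$.

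Two obstacles arise, just as in~\cite{Shafer}. First, the bit may appear arbitrarily late or never, yet the domain of $f$ must be closed. Second, we must evaluate $F$ near a point where the bit is recorded, and how near depends on the modulus of $F$, which we do not know when we define $f$. We overcome both by recording the bit at the strings $\rho 2 \sigma 2 \tau$ with $\sigma, \tau \in T$, where $|\tau|$ is a level at which the bit is visible. The block $\tau$ makes membership in this set of strings decidable. The block $\sigma$ is padding, which lets us come as near as we like to one of these strings without knowing $\tau$.

We first place ternary strings in $[0,1]$. For $\alpha \in 3^{<\Nb}$, let
\[
x_\alpha = \sum_{k < |\alpha|} 2\alpha(k) \, 5^{-(k+1)}
\qquad \text{and} \qquad
J_\alpha = [x_\alpha, \; x_\alpha + 5^{-|\alpha|}].
\]
If $J_\alpha$ is cut into five equal parts, then $J_{\alpha 0}$, $J_{\alpha 1}$, and $J_{\alpha 2}$ are the first, third, and fifth. Hence $x_\beta \in J_\beta \subseteq J_\alpha$ whenever $\beta$ extends $\alpha$. Considering the first place at which two strings differ, we also obtain
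\begin{equation}\label{gap}
|x - y| \geq \max(5^{-|\alpha|}, 5^{-|\beta|})
\quad \text{if $\alpha, \beta$ are incomparable, $x \in J_\alpha$, and $y \in J_\beta$.}
\tag{$*$}
\end{equation}

\begin{Lemma}[$\rca$]\label{lem-closed}
Let $S \subseteq 3^{<\Nb}$ be a tree with no path, and let $A \subseteq S$ be non-empty. Then $C = \{x_\alpha : \alpha \in A\}$ is closed and separably closed.
\end{Lemma}

\begin{proof}
For each $n$, let
\[
C_n = \{x_\alpha : \alpha \in A, \ |\alpha| < n\} \cup \bigcup \{J_\alpha : \alpha \in S, \ |\alpha| = n\}.
\]
This is an explicit finite union of rational points and closed rational intervals, so the set of triples $\la n, a, r \ra$ with $(a - r, a + r) \cap C_n = \emptyset$ exists and codes the closed set $\bigcap_n C_n$. Each $C_n$ contains every $x_\alpha$ with $\alpha \in A$, because $x_\alpha \in J_{\alpha \res n}$ when $|\alpha| \geq n$. Thus, if $\overline{C}$ is the separably closed set coded by an enumeration of these points, then $C \subseteq \overline{C} \subseteq \bigcap_n C_n$.

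It remains to show that $\bigcap_n C_n \subseteq C$. Suppose that $x \in \bigcap_n C_n$ and $x \notin C$. Then for each $n$ there is an $\alpha_n \in S$ of length $n$ with $x \in J_{\alpha_n}$. To compute $\alpha_n$, take a rational within $5^{-n}/3$ of $x$. By~\eqref{gap}, $\alpha_n$ is the only string of length $n$ whose interval comes within $5^{-n}/3$ of that rational. So the sequence $\la \alpha_n : n \in \Nb \ra$ exists. Its terms are pairwise comparable by~\eqref{gap}, so they form a path through $S$, a contradiction.
\end{proof}

The next lemma is the routine check that Lipschitz data have a code. It uses the bounds familiar from McShane's extension formula~\cite{McShane}.

\begin{Lemma}[$\rca$]\label{lem-code}
Let $A$ and $C$ be as in Lemma~\ref{lem-closed}, and let $v \colon A \to \Qb$ satisfy $|v(\alpha) - v(\beta)| \leq |x_\alpha - x_\beta|$ for all $\alpha, \beta \in A$. Then $f(x_\alpha) = v(\alpha)$ defines a continuous function $f \colon C \to \Rb$ with a modulus of uniform continuity.
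\end{Lemma}

\begin{proof}
Let $\la a, r \ra \Phi \la b, s \ra$ hold if $|b - v(\alpha)| + |a - x_\alpha| + r < s$ for some $\alpha \in A$. If $\alpha$ witnesses this and $\beta$ witnesses $\la a, r \ra \Phi \la b', s' \ra$, then
\[
|b - b'| \leq |b - v(\alpha)| + |x_\alpha - a| + |a - x_\beta| + |v(\beta) - b'| < s + s'.
\]
This is (i) of Definition~\ref{def-cont}, and (ii) and (iii) are immediate from the triangle inequality. Let $f$ be the coded function. Since $\la x_\alpha, r \ra \Phi \la v(\alpha), 2r \ra$ for all $r$, we have $f(x_\alpha) = v(\alpha)$ for $\alpha \in A$. If $\alpha$ witnesses $\la a, r \ra \Phi \la b, s \ra$ and $|x - a| < r$, then $|x - x_\alpha| < s$, so $\dom f \subseteq \overline{C} = C$. Hence $\dom f = C$, and the identity is a modulus of uniform continuity.
\end{proof}

\begin{Theorem}[{Shafer~\cite[Theorem~3.3]{Shafer}}]\label{thm-main}
$\rca + \stet \vdash \wkl$.
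\end{Theorem}

\begin{proof}
Suppose for a contradiction that $T \subseteq 2^{<\Nb}$ is an infinite tree with no path. The strings of the forms $\rho$, $\rho 2 \sigma$, and $\rho 2 \sigma 2 \tau$ with $\rho, \sigma, \tau \in T$ make up a tree $S \subseteq 3^{<\Nb}$. A path through $S$ would contain at most two $2$'s, and the part after its last $2$ (all of it, if there is no $2$) would be a path through $T$. So $S$ has no path.

For $\rho \in 2^{<\Nb}$ and $i < 2$, say that $n$ \emph{selects $i$ at $\rho$} if $\rho i$ has an extension of length $n$ in $T$ and $\rho(1-i)$ has none. In that case $\rho(1-i)$ has no longer extension in $T$ either, so no $n' \geq n$ selects $1 - i$ at $\rho$. Thus at most one $i$ is ever selected at a given $\rho$. Put $\varepsilon_\rho = 5^{-(|\rho| + 1)}$, and define
\[
v(\rho 2 \sigma 2 \tau) = i \varepsilon_\rho
\quad \text{whenever $\rho, \sigma, \tau \in T$ and $|\tau|$ selects $i$ at $\rho$.}
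\]
The function $v$ and its domain $A \subseteq S$ exist by $\Delta^0_1$ comprehension.

Let $\alpha, \beta \in A$ begin with $\rho 2$ and $\rho' 2$, where $\rho, \rho' \in T$. If $\rho = \rho'$, then $v(\alpha) = v(\beta)$. Otherwise $\rho 2$ and $\rho' 2$ are incomparable, and~\eqref{gap} gives
\[
|v(\alpha) - v(\beta)| \leq \max(\varepsilon_\rho, \varepsilon_{\rho'}) \leq |x_\alpha - x_\beta|.
\]
By the two lemmas and $\stet$, there is a continuous $F \colon [0,1] \to \Rb$ with a modulus of uniform continuity $H$ such that $F(x_\alpha) = v(\alpha)$ for all $\alpha \in A$. (If $A$ is empty, take $F = 0$.)

Define $c \colon 2^{<\Nb} \to 2$ as follows. Given $\rho$, let $k = 3|\rho| + 5$, so that $2^{-k} < \varepsilon_\rho/4$. Let $\sigma$ be the leftmost string of length $H(k)$ in $T$, and compute a rational $y$ with $|y - F(x_{\rho 2 \sigma})| < 2^{-k}$. Set $c(\rho) = 1$ if $y > \varepsilon_\rho/2$, and set $c(\rho) = 0$ otherwise.

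We claim that if some $n$ selects $i$ at $\rho$, then $c(\rho) = i$. With $k$, $\sigma$, and $y$ as above, take any $\tau \in T$ of length $n$. Then $\rho 2 \sigma 2 \tau \in A$ and $F(x_{\rho 2 \sigma 2 \tau}) = i\varepsilon_\rho$. Both $x_{\rho 2 \sigma}$ and $x_{\rho 2 \sigma 2 \tau}$ lie in $J_{\rho 2 \sigma}$, whose length is less than $2^{-|\sigma|} = 2^{-H(k)}$. Therefore
\[
|y - i\varepsilon_\rho| \leq |y - F(x_{\rho 2 \sigma})| + |F(x_{\rho 2 \sigma}) - F(x_{\rho 2 \sigma 2 \tau})| < 2 \cdot 2^{-k} < \varepsilon_\rho/2,
\]
and the claim follows.

Finally, define $P \colon \Nb \to 2$ by the recursion $P(j) = c(P \res j)$. Fix $n$. We show by induction on $j \leq n$ that $P \res j$ has an extension of length $n$ in $T$. This is a decidable property, and it holds for $j = 0$ because $T$ is infinite. If it holds for some $j < n$, then either both children of $P \res j$ have such an extension, or exactly one does and $c$ chooses that one by the claim. In both cases it holds for $j + 1$. Taking $j = n$ gives $P \res n \in T$. As $n$ was arbitrary, $P$ is a path through $T$, a contradiction.
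\end{proof}

\begin{Corollary}[{Shafer~\cite[Corollary~3.4]{Shafer}}]
The five statements of Conjecture~\ref{conj} are equivalent over $\rca$.
\end{Corollary}

\begin{proof}
Statement (2) contains (3) and (4), each of these contains (5), and (5) implies (1) by Theorem~\ref{thm-main}. The implication from (1) to (2) is the known one and uses three textbook facts about a complete separable metric space $X$.
\begin{itemize}
\item In $\rca$, a continuous function from a closed subset of $X$ to $[-1,1]$ extends continuously to $X$~\cite[Theorem~II.7.5]{Simpson}.
\item In $\wkl$, if $X$ is compact, then every cover of $X$ by a sequence of open sets has a finite subcover~\cite[Theorem~IV.1.5]{Simpson}.
\item In $\wkl$, if $X$ is compact, then every continuous function $X \to \Rb$ has a modulus of uniform continuity~\cite[Theorem~IV.2.2]{Simpson}.
\end{itemize}
Let $\Phi$ code $f \colon C \to \Rb$ as in (2). The complement of $C$ and the balls $B(a,r)$ occurring in instances $\la a, r \ra \Phi \la b, s \ra$ cover $X$, so $f$ is bounded by the second fact. After rescaling, the first fact provides an extension, and the third provides its modulus.
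\end{proof}

\end{document}
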